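\documentclass{llncs}
\usepackage{amsmath}
\usepackage{cite}

\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\mainmatter
\title{Trees with Convex Faces and\\ Lexicographically Optimal Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A tree drawing has convex faces if extending its leaf edges to rays divides the plane into convex regions. Carlson and Eppstein showed how to maximize the smallest angle of such a drawing in linear time, and asked how hard it is to maximize the whole sorted vector of angles lexicographically. We answer this question in both of their settings. For plane trees, linear time still suffices. When the embedding may be chosen, the problem is NP-hard even for trees of diameter four, but it is fixed-parameter tractable in the maximum degree, and takes $O(n\log n)$ time for trees of bounded degree.
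\end{abstract}

\section{Introduction}

Once the sharpest angle in a drawing of a tree has been made as wide as possible, how should the other angles be chosen?

We study this question for drawings with \emph{convex faces}, in which the leaf edges, when extended to rays, cut the plane into unbounded convex regions. Such a drawing remains planar however its edge lengths are changed, so only its angles need concern us. Carlson and Eppstein~\cite{CE} gave linear time algorithms that maximize its smallest angle, the \emph{angular resolution}. This criterion is indifferent between a drawing with a few sharp angles and a drawing with many. Their paper therefore closes with the following stronger problem.

\begin{description}
\item[Tree Drawing With Lexicographically Optimal Angles:]\hfil\\
Among all drawings of a given $n$-vertex tree $T$ with convex faces, find one for which the list of angles between consecutive edges, sorted in increasing order, is lexicographically largest.
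\end{description}

\noindent
We call such a drawing \emph{optimal}. For plane trees, in which the order of the edges at each vertex is prescribed, Carlson and Eppstein suggested a sequence of linear programs and left open an efficient combinatorial solution. For unembedded trees they left open whether the problem is polynomial or NP-hard.

Our main result is that the optimal drawing of any plane tree can be found in $O(n)$ time (Theorem~\ref{thm:plane}). Thus all coordinates of the vector can be optimized within the time bound previously known for the first. For unembedded trees no such strengthening is possible unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}). The hardness depends on vertices of high degree: for maximum degree $\Delta$ we find an optimal embedding and drawing in time $O(2^\Delta\Delta!\,n\log n)$ (Theorem~\ref{thm:fpt}). Our time bounds count arithmetic operations at unit cost. With angles measured in multiples of $\pi$, only rational numbers occur.

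Later work on tree drawing has obtained convex faces on a grid~\cite{KSSW}, and equal angles around each vertex without convex faces~\cite{DEGKN}. Eppstein and Wortman~\cite{EW} used difference constraints on slopes to maximize the angular resolution of face-symmetric drawings, and also asked about criteria involving all angles. Lexicographic optimization of differences in a general graph is known as balancing~\cite{SS,YTO}, and is related to lex-minimal Lipschitz extension~\cite{KRSS}. The balancing algorithm of Young, Tarjan, and Orlin~\cite{YTO} takes $O(n^2\log n)$ time on graphs with $O(n)$ arcs. To reach linear time we use the geometry. We determine first the slopes of the leaves, then the angles below $\pi/2$, and then the angles below $2\pi/3$. What remains falls apart into subproblems with a bounded number of unknowns.

\section{Rakes and Forks}

Vertices of degree two must be drawn straight, so we suppress them, and we assume that $T$ has at least three leaves. Until Section~\ref{sec:unembedded}, $T$ is a plane tree. A \emph{corner} is a pair of consecutive edges at an internal vertex. If the corners $c$ have angles $x_c$, the \emph{opening} of a face $F$ is $\pi-\sum_{c\in F}(\pi-x_c)$, the angle between its two rays. Positive angles that sum to $2\pi$ at each internal vertex give a drawing with convex faces exactly when no angle exceeds $\pi$ and no opening is negative. The openings total $2\pi$. We often use the fact that the lexicographic comparison of two sorted lists is unaffected by inserting the same numbers into both.

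The \emph{branch} at $v$ through an edge $e=vw$ consists of $e$, $w$, and everything beyond $w$. We direct its edges away from $v$, list children counterclockwise, and represent the direction of each edge by a real number, its \emph{slope} $\phi$. A vertex with parent edge $e$ and child edges $e_1,\dots,e_k$ has \emph{sibling angles} $\phi(e_{i+1})-\phi(e_i)$ and two \emph{parent angles}
\[
\pi+\phi(e_1)-\phi(e),\qquad \pi+\phi(e)-\phi(e_k).
\]
The opening of a face is the difference of the slopes of its leaf edges. The \emph{range} $[a_e,b_e]$ of $e$ runs from the slope of the first leaf of its branch to that of the last. Its length is the \emph{span} of $e$, of the branch, and of the lower endpoint of $e$. Convexity gives $\phi(e_1)\le\phi(e)\le\phi(e_k)$, so by induction $\phi(e)\in[a_e,b_e]$.

The next notions come from~\cite{CE}. A branch that is not a single leaf is a \emph{rake} if each of its internal vertices has two children, at least one of them a leaf. A \emph{fork} at $v$ is a sequence of two or more cyclically consecutive branches at $v$ that starts and ends with a leaf, possibly the same one, and has only rakes in between. Its faces are those lying between its first and last leaves. We call a branch \emph{bushy} if it is neither a leaf nor a rake, and we call $T$ \emph{thin} if it has a vertex of degree three with no bushy branch. A tree that is not thin has a vertex $\rho_0$ of degree at least four or with no leaf neighbor, and every branch containing $\rho_0$ is bushy.

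\begin{lemma}[Carlson and Eppstein]
\label{lem:ce}
If $T$ is thin, with $n_1$ faces of one corner and $n_2$ faces of two corners, its best angular resolution is the solution $t$ of $n_1t+n_2(2t-\pi)=2\pi$, and $\pi/2<t\le2\pi/3$. Otherwise $T$ has $f\ge4$ forks, and its best angular resolution is $\theta=2\pi/f$.
\end{lemma}

This restates Lemmas 1, 3, and 7--9 of~\cite{CE}, where thin trees are called rakes and triple rakes. It will determine all openings except those within forks that contain rakes, which we consider next.

Take a fork at $v$ with $r\ge1$ rakes, whose $r+1$ angles at $v$ all equal $\theta\le\pi/2$. Put $\ell_c=\theta$ for its corners at $v$, and $\ell_c=t$ for the corners at the vertices of its rakes. For each face $F$ of the fork let
\[
g_F(t)=\max\Bigl(0,\ \pi-\sum_{c\in F}(\pi-\ell_c)\Bigr),\qquad\text{and let}\qquad G(t)=\sum_F g_F(t).
\]

\begin{lemma}
\label{lem:fork}
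The equation $G(t)=(r+1)\theta$ has a unique solution, and $\theta<t\le2\pi/3$. The rakes can be drawn so that all angles at their vertices lie in $[t,\pi]$ and each face $F$ of the fork has opening $g_F(t)$. Each rake then has span at most $\pi$.
\end{lemma}

\begin{proof}
Each rake has a one-corner face at its bottom vertex, so $G$ is continuous and strictly increasing for $t\ge0$, and $G(\theta)=r\theta$. Call a rake \emph{short} if it has only one internal vertex. Any other rake has a two-corner face at its two lowest vertices, which contributes $\pi/3\ge2(\theta-\pi/3)$ to $G(2\pi/3)$. If all rakes are short, the first and last faces of the fork have two corners and contribute at least $\theta-\pi/3$ each. In either case
$G(2\pi/3)\ge 2\pi r/3+2(\theta-\pi/3)\ge(r+1)\theta$.
This proves the first claim, and shows that $g_F(t)=0$ when $F$ has three or more corners.

Give the first leaf slope $0$, and set the other leaf slopes using the openings $g_F(t)$. The $j$th rake has a top edge of slope $j\theta$. Since every rake has span at least $t$, its range $[a_j,b_j]$ satisfies
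\[
a_j\ge(j-1)t,\qquad b_j\le(r+1)\theta-(r-j)t.
\]
In particular $b_j\le(j+1)\theta$ and $b_j-a_j\le2\theta\le\pi$. Choose the remaining slopes so that every sibling angle in the rakes is $t$.

Let $w$ be an internal vertex of the $j$th rake. By symmetry, assume that its first child is a leaf. If both children are leaves and the parent of $w$ is in the rake, use the symmetry to make the parent's leaf a first child also. Let $\delta$ be the slope of the parent edge of $w$ minus that of its first child. The parent angles at $w$ are $\pi-\delta$ and $\pi-t+\delta$, so we need
\[
\max(0,2t-\pi)\le\delta\le\min(t,\pi-t).
\]
If $t\le\pi/2$, only the one-corner faces have positive openings. Then $t=(r+1)\theta/r$, and the children of $w$ have slopes $(j-1)t$ and $jt$. The parent edge has one of these slopes or the slope $j\theta$ between them, as required. If $t>\pi/2$, there are three cases.
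\begin{itemize}
\item The parent of $w$ is in the rake, and its leaf is its first child. The face between the two leaves has opening $2t-\pi$, so $\delta=\pi-t$.
\item The parent of $w$ is in the rake, and its leaf is its last child. Then $w$ is not the bottom vertex, so its span $s$ lies in $[3t-\pi,\pi]$, and the face preceding the parent's leaf has at least three corners. Hence $\delta=s-t\in[2t-\pi,\pi-t]$.
\item The parent of $w$ is $v$, so $\delta=j\theta-a_j$. For $j=1$ we have $a_1\ge\theta+t-\pi$, and for $j\ge2$ we have $\delta\le j\theta-(j-1)t\le2\theta-t$. Either way $\delta\le\pi-t$. If the rake is short, the mirror image of this bound is $t-\delta\le\pi-t$. If not, $\delta\ge(b_j-a_j)-\theta\ge3t-\pi-\theta$. Either way $\delta\ge2t-\pi$.
\end{itemize}
Thus all parent angles lie in $[t,\pi]$.
\end{proof}

\begin{lemma}
\label{lem:openings}
All optimal drawings of $T$ have the same openings, which can be computed in $O(n)$ time. The opening of a face is at most $2\pi/3$ if it has one corner, at most $\pi/3$ if it has two, and zero if it has more. If $T$ is not thin, faces belonging to no fork have opening zero.
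\end{lemma}

\begin{proof}
If $T$ is thin, all angles are at least the number $t$ of Lemma~\ref{lem:ce}. Faces with one or two corners then have openings at least $t$ or $2t-\pi$ respectively. These bounds total $2\pi$, so they are exact and all other openings vanish.

Otherwise all angles are at least $\theta$. Call a fork \emph{outermost} if it is not inside a rake of another fork. A rake contains exactly one fork, so an outermost fork with $r$ rakes accounts for $r+1$ of the $f$ forks. Its openings sum to the total of its $r+1$ angles at its vertex, which is at least $(r+1)\theta$. Distinct outermost forks have no face in common, and $f\theta=2\pi$. So each of these angles is $\theta$, and faces in no fork have opening zero.

In an outermost fork with $r\ge1$, the angles at the vertices of the rakes are at least the number $t$ of Lemma~\ref{lem:fork}. If they were not, that lemma would improve them without changing any other angle. Each face of the fork therefore has opening at least $g_F(t)$, and equality follows from $G(t)=(r+1)\theta$. The function $G$ has $O(1)$ linear pieces on $[\theta,2\pi/3]$, found by counting faces with one or two corners, so the computation takes linear time.
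\end{proof}

\section{Systems of Slopes}

With the leaf slopes known, every other slope is confined to a known interval. We now study this situation abstractly.

A \emph{system} is a directed graph in which each node $u$ has an interval $[a_u,b_u]$ and each arc $c$ has an \emph{offset} $d_c$. A node is \emph{fixed} if its interval is a point, and \emph{free} otherwise. A \emph{solution} chooses $\phi(u)\in[a_u,b_u]$ for each node, and gives each arc $c=u\to w$ the \emph{value} $x_c=\phi(w)-\phi(u)+d_c$. It is \emph{optimal} if its sorted list of values is lexicographically largest. We write $x'_c$ for the values of a solution $\phi'$.

A \emph{witness} for an arc $c$ is either a simple directed cycle or a simple directed path from a node at its lower bound to a node at its upper bound; it must contain $c$ and no arc of larger value. No other solution has a larger total value on a witness. The following lemma is the standard optimality condition for balancing and max-min fairness~\cite{SS,BG}, in the form that we need.

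\begin{lemma}
\label{lem:witness}
A solution $\phi$ is optimal if and only if every arc has a witness. Suppose that $\phi$ is optimal and $\phi'$ has different values, and let $m$ be the least of the numbers $x_c,x'_c$ over all arcs with $x_c\ne x'_c$. Then none of these arcs has $x_c=m$. In particular, the optimal values are unique.
\end{lemma}

\begin{proof}
Suppose $c=p\to q$ has no witness. Using only arcs of value at most $x_c$, let $P$ be the set of nodes that reach $p$, and $Q$ the set of nodes reached from $q$. These sets are disjoint, and either no node of $P$ is at its lower bound or no node of $Q$ is at its upper bound. Accordingly, lower $P$ or raise $Q$ slightly. This increases $x_c$ and decreases only larger values, so $\phi$ was not optimal.

Conversely, suppose every arc has a witness. If $m=x_c<x'_c$, then by the choice of $m$ we have $x'\ge x$ throughout the witness of $c$, with strict inequality at $c$. This is impossible. So $\phi'$ has the same values below $m$ as $\phi$, and more values equal to $m$, and is therefore worse.
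\end{proof}

\begin{lemma}
\label{lem:delete}
Let $S'$ be obtained from a system $S$ by deleting some arcs whose optimal values are at least $\tau$. Let $\phi$ and $\phi'$ be optimal for $S$ and $S'$. Then $\min(x_c,\tau)=\min(x'_c,\tau)$ for every arc $c$ of $S'$. If $x'_c\le\tau$, then $x_c=x'_c$, and $\phi=\phi'$ on any path that witnesses $c$ in $\phi'$.
\end{lemma}

\begin{proof}
If the first claim fails, define $m$ as in Lemma~\ref{lem:witness}, using only arcs of $S'$; then $m<\tau$. Take a differing arc that has value $m$ in one of the two solutions. Its witness in that solution contains no deleted arc, and the other solution has a larger total on it, a contradiction.

If $x'_c\le\tau$, the first claim gives $x\ge x'$ throughout the witness of $c$ in $\phi'$. The total cannot be larger, so these values are equal. For a path, equality of the totals also puts the first node at its lower bound in $\phi$, so $\phi=\phi'$ along the path.
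\end{proof}

Now suppose that the underlying undirected graph of a system is a rooted forest. A child $w$ of $u$ is an \emph{in-child} if their arc points to $u$, and an \emph{out-child} otherwise. We write $d_w$ and $x_w$ for the offset and value of this arc. An in-child $w'$ \emph{dominates} another in-child $w$ if $a_{w'}-d_{w'}\ge b_w-d_w$; for out-children the condition is $b_{w'}+d_{w'}\le a_w+d_w$. Call a node \emph{simple} if it has at most one free in-child or exactly two in-children with one dominating the other, and the same holds for its out-children.

We solve such systems by passing clipped piecewise linear functions up the forest. This technique is familiar from algorithms for total variation problems~\cite{J,KPR}.

\begin{lemma}
\label{lem:forest}
An optimal solution of an $n$-node forest system can be found in $O(n)$ time, provided that all but $O(1)$ nodes are simple and each of the others has $O(1)$ free children.
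\end{lemma}

\begin{proof}
Working upward, define for each node $u$ the continuous functions
\begin{align*}
\lambda_u(t)&=\max\bigl(a_u,\ \max\nolimits_{\text{in-children }w}\ (\bar\lambda_w(t)+t-d_w)\bigr),\\
\mu_u(t)&=\min\bigl(b_u,\ \min\nolimits_{\text{out-children }w}\ (\bar\mu_w(t)-t+d_w)\bigr).
\end{align*}
The first is nondecreasing and the second nonincreasing, and for sufficiently negative $t$ they equal $a_u$ and $b_u$. If $u$ is childless, put $\bar\lambda_u=a_u$ and $\bar\mu_u=b_u$. Otherwise the two functions take a common value $z_u$ at some $t_u$, and we put $\bar\lambda_u=\min(\lambda_u,z_u)$ and $\bar\mu_u=\max(\mu_u,z_u)$.

Set $\phi(u)=z_u$ at each root, placing isolated nodes arbitrarily, and work downward. For an in-child $w$ of $u$, find the unique $t$ with $\bar\lambda_w(t)+t-d_w=\phi(u)$ and set $\phi(w)=\bar\lambda_w(t)$. Then $\phi(w)\in[a_w,b_w]$ and $x_w=t$. Treat out-children symmetrically.

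To prove optimality, call $u$ \emph{$t$-low} if a possibly empty path with values at most $t$ leads to $u$ from a node at its lower bound. Call it \emph{$t$-high} if such a path leads from $u$ to a node at its upper bound. We first claim that $u$ is $t$-low whenever $\phi(u)\le\lambda_u(t)$. Indeed, either $\phi(u)=a_u$, or some in-child $w$ has $x_w\le t$; in the latter case $\phi(w)\le\lambda_w(x_w)$, and induction applies. Symmetrically, $u$ is $t$-high whenever $\phi(u)\ge\mu_u(t)$.

We now find witnesses from the top down. Let $u$ have children, and suppose that the arc to its parent, if any, has a witness. Then there is a $t$ such that $\lambda_u(t)\le\phi(u)\le\mu_u(t)$ and $u$ is both $t$-low and $t$-high. If $\phi(u)=z_u$, take $t=t_u$. Otherwise, say $u$ is an in-child, and take $t=x_u$; then $\phi(u)=\lambda_u(t)<z_u\le\mu_u(t)$, and the witness supplies both paths. For each in-child $w$ of $u$, the inequality $\lambda_u(t)\le\phi(u)$ gives $t\le x_w$. So $u$ is $x_w$-high, while $w$ is $x_w$-low by the first claim, and their arc has a witness. Out-children are symmetric, and Lemma~\ref{lem:witness} shows that $\phi$ is optimal.

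For the time bound, store each function as a doubly linked list of linear pieces, together with one linear function to be added to all of them. Adding $t-d_w$ then takes constant time. At a simple node, the term of a dominated child can be ignored. The terms of fixed in-children combine with $a_u$ into a function with at most two pieces, each with derivative at most $1$. The one remaining term, if any, has derivative at least $1$ everywhere. So taking the maximum only replaces an initial part of its list by $O(1)$ new pieces. The same holds for $\mu_u$. We find $t_u$ by scanning both lists from their right ends, deleting the pieces that we pass. Of $\bar\lambda_u$ and $\bar\mu_u$ we keep only the one needed by the parent, and delete all other lists at $u$. The time at $u$ is proportional to one plus its number of children and of deleted pieces. At each of the $O(1)$ other nodes we build the functions afresh in $O(n)$ time. Only $O(n)$ pieces are ever created, so the upward pass takes linear time.

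Save the deleted pieces at the node where they were deleted. To solve $\bar\lambda_w(t)+t-d_w=\phi(u)$ in the downward pass, scan the saved pieces of this term. If the solution is not on any of them, it is interior to the part that survived in $\bar\lambda_u$ and was passed to the parent. That part is strictly increasing and $\bar\lambda_u(x_u)=\phi(u)$, so the solution is $t=x_u$. Thus this pass is linear too.
\end{proof}

\section{Plane Trees}

Fix the leaf slopes by Lemma~\ref{lem:openings}. We root $T$ at an internal vertex $\rho$ all of whose branches have span at most $\pi$. To find one, start at any internal vertex and repeatedly step into a branch of larger span. The two branches of an edge have total span at most $2\pi$, so this walk never turns back.

Let $S$ be the system whose nodes are the edges of $T$, with their ranges as intervals, and whose arcs are the corners. A vertex with child edges $e_1,\dots,e_k$ has \emph{sibling arcs} $e_i\to e_{i+1}$ of offset $0$. If it has a parent edge $e$, it also has \emph{parent arcs} $e\to e_1$ and $e_k\to e$ of offset $\pi$. The root has one more sibling arc, $e_k\to e_1$, of offset $2\pi$. Thus values are angles. The only cycles in the underlying graph of $S$ are those around single vertices of $T$.

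Following a parent arc of value $x$ lowers the slope by $\pi-x$, and slopes in one branch at $\rho$ differ by at most $\pi$. Hence, in any solution:
\begin{itemize}
\item[$(*)$] No two consecutive parent arcs both have values below $\pi/2$, and no three consecutive parent arcs all have values below $2\pi/3$.
\end{itemize}
The system does not forbid angles larger than $\pi$, but it turns out not to need to.

\begin{lemma}
\label{lem:relax}
In the optimal solution of $S$, every parent arc has value at least $\pi/2$ and every arc has value at most $\pi$. This solution gives the optimal drawing of $T$.
\end{lemma}

\begin{proof}
Suppose $e\to e_1$ has value below $\pi/2$. Then $\phi(e)>a_e+\pi/2$, so its witness does not start at $e$. The preceding arc is not a parent arc, by $(*)$. But a sibling arc into $e$ has value at least $\phi(e)-a_e>\pi/2$, a contradiction. The arc $e_k\to e$ is symmetric. It follows that a witness for a value below $\pi/2$ consists of sibling arcs at one vertex.

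Suppose $e_k\to e$ has value above $\pi$. The other parent angle is at least $\pi/2$, so $e_{k-1}\to e_k$ has value below $\pi/2$. Its witness must end at $e_k$, giving $\phi(e_k)=b_e\ge\phi(e)$, a contradiction. Again the other parent arc is symmetric. Sibling angles away from the root are bounded by a span, and so by $\pi$.

Finally, suppose an arc $e\to e'$ at the root has value $x>\pi$. One of the two neighboring arcs at the root has value below $\pi/2$, say the one leaving $e'$. Its witness starts at $e'$, so $\phi(e')=a_{e'}$. Thus $x=g+b_e-\phi(e)$, where $g$ is the opening of the face between $e$ and $e'$. Since $x>\pi$, we have $g>0$, and $e$ is not a leaf edge. By Lemma~\ref{lem:openings} the face has exactly two corners and $g\le\pi/3$. Its other corner is then a parent angle of $\pi+g-x<\pi/3$, which is impossible.

So the solution describes a drawing with convex faces. Every optimal drawing is, up to rotation, a solution of $S$, and the last claim follows.
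\end{proof}

Let $e=uv$ be the last child edge of a vertex $u\ne\rho$, and let $v$ have child edges $e_1,\dots,e_k$. We call $e\to e_1$ the \emph{inner arc} at $v$ and $e_k\to e$ the \emph{outer arc}. If $e$ is a first child edge, the names are exchanged.

\begin{lemma}
\label{lem:outer}
The outer arc at a vertex with two children has optimal value at least $2\pi/3$.
\end{lemma}

\begin{proof}
Let the outer arc be $e_2\to e$, and let $\hat e$ be the parent edge of $u$. Suppose its value is below $2\pi/3$. Its witness is not the triangle at $v$, whose values total $2\pi$, so it is a path. As $\phi(e)<\phi(e_2)\le b_e$, the path continues from $e$, to either $\hat e$ or $e_1$.

If it continues to $\hat e$, then for the same reason it continues further. Its next arc is not at $u$, by $(*)$, so it is at the upper endpoint of $\hat e$. But then three corners of one face have angles below $2\pi/3$, and the opening of that face is negative.

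If it continues to $e_1$, the third angle $e_1\to e_2$ at $v$ exceeds $2\pi/3$. By this and $(*)$, the witness is exactly $e_2\to e\to e_1$. Hence that third angle equals $a_{e_2}-b_{e_1}$. This is the opening of a face, and is at most $2\pi/3$ by Lemma~\ref{lem:openings}, a contradiction.
\end{proof}

From now on $\phi$ and $x$ refer to the optimal solution of $S$. We let $S'$ be the system obtained by deleting all parent arcs, and $\phi'$ and $x'$ an optimal solution of $S'$ and its values.

\begin{lemma}
\label{lem:sibling}
We can find $\phi'$ in $O(n)$ time. Every sibling arc satisfies $\min(x_c,\pi/2)=\min(x'_c,\pi/2)$. If the last sibling arc at a vertex with parent edge $e$ has $x'_c\le\pi/2$, then the last child has $\phi(e_k)=b_e$, and symmetrically for the first.
\end{lemma}

\begin{proof}
The last two claims follow from Lemmas~\ref{lem:delete} and~\ref{lem:relax}, since a witness in $S'$ for the last sibling arc ends at the last child.

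The system $S'$ consists of paths, which we solve by Lemma~\ref{lem:forest}, and the cycle $e_1,\dots,e_k$ at the root. Subtract $2\pi i/k$ from the slope and the interval of each $e_i$ on this cycle. If the shifted intervals have a common point, all $k$ values can be made equal, which is optimal. Otherwise, consider a maximal run of consecutive nodes at which the shifted slope of an optimal solution is largest. The arc entering the run has value above $2\pi/k$, and the arc leaving it has value below $2\pi/k$. Lowering the run would be an improvement, so one of its nodes is at its lower bound. It follows that any node with the largest shifted lower bound is at its lower bound. We fix such a node, cut the cycle there, and apply Lemma~\ref{lem:forest}.
\end{proof}

Form a system $S_1$ from $S$ by fixing both ends of each arc with $x'_c\le\pi/2$ at their slopes in $\phi'$. There is one exception: if all arcs at the root have $x'_c\le\pi/2$, we keep their values and merge the edges at the root into a single node, shifting and intersecting their intervals and adjusting offsets. In every other case the witnesses in $S'$ are paths. So by Lemma~\ref{lem:delete}, $S_1$ has the same optimum as $S$.

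At a vertex $v\ne\rho$ the sibling values total at most $\pi$, so at most one sibling arc has $x'_c>\pi/2$; call it \emph{wide}. A child edge that is free in $S_1$ meets no other sibling arc. Thus it is a first or last child, and $v$ has span above $\pi/2$. Two child edges of $v$ can be free only if they are its only child edges. At the root there are at most three free nodes, and at most three branches of span above $\pi/2$. Unless the root has degree three, its edges have been merged or one of them is fixed.

\begin{lemma}
\label{lem:trials}
In $O(n)$ time we can find $O(1)$ ways of fixing further nodes of $S_1$, such that one of them agrees with $\phi$, and each leaves only $O(1)$ nodes in any connected component of free nodes.
\end{lemma}

\begin{proof}
Split each fixed node into one copy per incident arc, which does not change the problem. Every remaining cycle consists of free nodes, and so is a triangle around a vertex of degree three. At most four of these vertices have depth zero or one. For each of them, try all three choices of an arc to delete. From every other triangle delete the outer arc. This gives at most $81$ forests. Every triangle has an angle of at least $2\pi/3$, so by Lemma~\ref{lem:outer} one of these forests lacks only arcs of optimal value at least $2\pi/3$.

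Root each tree of a forest at a free node nearest to $\rho$, if it has one. Let $e=uv$ be free, with $u\ne\rho$; say it is the last child edge of $u$. Arcs can enter $e$ only from its preceding sibling $e'$ and from its last child $e_k$. If both are children of $e$ in the forest, then $e'$ dominates $e_k$, because $a_{e'}\ge b_{e_k}-\pi$. Arcs can leave $e$ only to its first child and to the parent edge $\hat e$ of $u$. If the latter arc is present and $\hat e$ is free, then $\hat e$ is the parent of $e$ in the forest, since $\hat e$ separates the edges below it from the rest of $S_1$. So $e$ is simple. The $O(1)$ free nodes at $\rho$ have $O(1)$ free neighbors, and Lemma~\ref{lem:forest} applies.

Solve each forest, and fix both ends of every arc to which its solution gives a value of at most $2\pi/3$. By Lemma~\ref{lem:delete}, for one of the forests the result agrees with $\phi$.

It remains to bound the components. Suppose that $e=uv$ and a child edge of $v$ are both still free, where $u$ has depth at least two. Say again that $e$ is a last child. The sibling arc $e'\to e$, the inner arc $e\to e_1$, and the wide arc at $v$ all belong to the forest. Sibling values are nonnegative, so in any solution these three values total at most $\pi+b_e-a_{e'}\le2\pi$, where we use the original ranges. One of them is therefore at most $2\pi/3$. But then we have fixed either $e$ or all free child edges of $v$, a contradiction. Hence a component either consists of at most two siblings or lies within the top three levels of edges, which contain $O(1)$ free nodes.
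\end{proof}

We now have all the parts of the algorithm.

\begin{theorem}
\label{thm:plane}
For any plane tree $T$, the angles of a lexicographically optimal drawing with convex faces are unique, and can be found in $O(n)$ time.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemmas~\ref{lem:witness} and~\ref{lem:relax}. Compute the leaf slopes, construct $S_1$, and apply Lemma~\ref{lem:trials}. For each of its outcomes, solve the components of free nodes independently, with all their incident arcs restored.

To solve a component, identify all its fixed neighbors with one node, adjusting offsets. Among parallel arcs keep only one of least offset. This does not change the optimum, since a discarded arc can replace the retained one in its witness. What is left has constant size, and is solved by a constant number of linear programs of constant size.

We obtain $O(1)$ solutions of $S$, one of them optimal. To select it without sorting, repeatedly take two solutions with different values, compute the number $m$ of Lemma~\ref{lem:witness}, and discard one that has value $m$ on an arc where they differ. By that lemma the optimum is never discarded. By Lemma~\ref{lem:relax} it gives the required drawing, with any edge lengths.
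\end{proof}

\section{Unembedded Trees}
\label{sec:unembedded}

To maximize angular resolution over all embeddings, it is enough to minimize the number of forks~\cite{CE}. For the later coordinates of the vector, the order in which branches of different spans surround a vertex also matters. Spacing their edges evenly amounts to ordering numbers so that their partial sums stay in a window, a cyclic form of the stock size problem~\cite{KKRW}.

\begin{theorem}
\label{thm:hard}
Finding a lexicographically optimal drawing with convex faces of an unembedded tree is NP-hard, even for trees of diameter four.
\end{theorem}

\begin{proof}
In \textsc{3-Partition} we are given $3m$ integers $s_i$ with $B/4<s_i<B/2$ and total $mB$, and must divide them into $m$ groups of sum $B$, necessarily triples. This is NP-complete even when the numbers are written in unary~\cite{GJ}. We may assume $m\ge2$.

Give a root $4m$ children: one of weight $B-s_i$ for each $i$, and $m$ \emph{large} children of weight $2B$. Attach $w+1$ leaves to each child of weight $w$. The weights total $W=4mB$; let $\theta=2\pi/W$. We claim that a partition exists if and only if the optimal vector begins with $W$ copies of $\theta$ followed by $B\theta$.

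Every embedding has $W$ one-corner faces. If all angles are at least $\theta$, these faces have angle exactly $\theta$, and all other faces have opening zero. Some angle at the root is at most $2\pi/(4m)=B\theta$. So no vector begins better than the stated one, and if a vector begins in this way then all angles at the root equal $B\theta$.

In such a drawing, list the edges at the root cyclically as $e_j$, with weights $w_j$, and let $y_j=(\phi(e_j)-a_{e_j})/\theta$. Then
\[
0\le y_j\le w_j,\qquad y_{j+1}=y_j+B-w_j.
\]
Given the recurrence, the inequalities are equivalent to $0\le y_j\le B$ for all $j$. A large child decreases $y$ by $B$, and so takes it from $B$ to $0$. The child for $s_i$ increases $y$ by $s_i$. Hence the numbers between consecutive large children sum to $B$, and we have a partition.

Conversely, given a partition, alternate its groups with the large children, and let $y_j=B$ at each large child. The recurrence gives numbers $y_j$ satisfying the inequalities. Give the one-corner faces opening $\theta$ and the others opening zero, and use the $y_j$ to set the slopes at the root. The angles at the root are $B\theta$. The parent angles lie in $[\pi-2B\theta,\pi]$, and $\pi-2B\theta\ge B\theta$ since $m\ge2$. This drawing has convex faces, and its vector begins as stated.
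\end{proof}

A tree of diameter at most three has only one embedding up to isomorphism, so the diameter cannot be reduced.

\section{Trees of Bounded Degree}

We now show that, when the degree is small, an optimal embedding can be assembled from independent pieces with few choices in each.

A rake \emph{zigzags} if no two adjacent internal vertices above its bottom vertex have their leaves on the same side. It has at most two such embeddings up to isomorphism. If two vertices violate this condition, reflecting the branch of the lower one eliminates a two-corner face and creates no new face with one or two corners. So, by Lemma~\ref{lem:ce}, a thin tree is optimally embedded only if all rakes at a vertex with no bushy branch zigzag. This leaves $O(1)$ embeddings to try, and we assume from now on that $T$ is not thin.

An optimal embedding minimizes the number of forks. The forks at a vertex depend only on the order of its edges, so it minimizes their number at each vertex separately. We consider only such embeddings. If both branches of an edge are bushy, the proof of Lemma~\ref{lem:openings} shows that each has span $\theta$ times its number of forks, independently of the embedding. Rakes have span at most $\pi$. Hence, by starting the walk at $\rho_0$, we find one root $\rho$ that serves for all these embeddings and lies in no rake. A rake belonging to no fork has span $\theta\le\pi/2$.

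Let $v\ne\rho$ be a vertex whose branch from its parent is bushy. Call $v$ \emph{loose} if it has two children and span above $\pi/2$, and \emph{settled} otherwise. There is no fork at a loose vertex. So the spans of its children do not depend on the embedding, and the face between them has opening zero. A loose vertex $v$ is \emph{regular} if its parent $u$ is loose, one child of $v$ has span above $\pi/2$, and the other children of $u$ and of $v$ each have span at most $\pi/12$. It \emph{alternates} if these two small children are on opposite sides.

\begin{lemma}
\label{lem:middle}
In an optimal embedding, neither the first nor the last child of a settled vertex has span above $\pi/2$. In any embedding with this property, the optimal drawing places the first and last child edges of each settled vertex at the two ends of its range.
\end{lemma}

\begin{proof}
Both claims hold for a vertex of span at most $\pi/2$, the second by Lemma~\ref{lem:sibling}. So let $v$ have child edges $e_1,\dots,e_k$ with $k\ge3$, and range $[a,b]$.

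Suppose $e_k$ has span $h>\pi/2$. Forks end with leaves, so $e_k$ is in no fork and must be bushy. Exchanging $e_{k-1}$ and $e_k$ creates no fork, and by minimality destroys none. It therefore changes $S'$ only at $v$, apart from translations. In the old solution $\phi'$, the arc $e_{k-2}\to e_{k-1}$ has a value $\gamma\le\pi-h<\pi/2$, and the interval $[\phi'(e_{k-2}),b]$ has length between $h+\gamma$ and $\pi$. After the exchange, put $e_{k-1}$ at $b$, and put $e_k$ at the midpoint of this interval. The midpoint is in the new range of $e_k$, which occupies more than half of the interval. Both new values exceed $\gamma$. So the optimal values of $S'$, truncated at $\pi/2$, strictly improve. By Lemmas~\ref{lem:relax} and~\ref{lem:sibling}, so does the optimal drawing. This proves the first claim.

The second claim is immediate for $e_k$ if it is a leaf edge. Otherwise it is in no fork, and $b_{e_{k-1}}=a_{e_k}$. If $e_{k-1}\to e_k$ had value above $\pi/2$ in $\phi'$, the preceding arc would have a smaller value, and its witness would end at $e_{k-1}$. Then $\phi'(e_{k-1})=a_{e_k}$, and $e_k$ would have span above $\pi/2$. So this value is at most $\pi/2$, and Lemma~\ref{lem:sibling} applies. The first child is symmetric.
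\end{proof}

\begin{lemma}
\label{lem:alternate}
In some optimal embedding, every regular vertex alternates.
\end{lemma}

\begin{proof}
Choose an optimal embedding with as many alternating vertices as possible, and suppose that a regular vertex $v$ does not alternate. By symmetry, its parent $u$ has child edges $e',e$, and $v$ has child edges $e_1,e_2$, where $e=uv$ and the small children are $e'$ and $e_1$. Reflecting the branch of $e$ makes $v$ alternate, affects the alternation of no other vertex, and reflects the openings within the branch. By Lemma~\ref{lem:relax}, we have a contradiction if the system of the new embedding has a solution at least as good as $\phi$.

Let $[a,b]$ be the range of $e$, let $w\le\pi/12$ be the span of $e'$, and put
\[
p_1=\phi(e)-a,\quad p_2=b-\phi(e),\quad q_1=\phi(e_1)-a,\quad q_2=b-\phi(e_2).
\]
The parent angles at $v$ are $\pi-p_1+q_1$ and $\pi-p_2+q_2$. In $\phi'$ the value of $e'\to e$ is the span of $u$, so by Lemma~\ref{lem:sibling} its value $A$ in $\phi$ is at least $\pi/2$. Hence $p_1\ge\pi/2-w\ge5\pi/12$. Also $p_1+p_2\le\pi-w$. Below, reflecting a slope $s$ means replacing it by $a+b-s$.

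\emph{Case 1: $p_1<p_2$.} Then $A\le p_1+w<13\pi/24$ and $p_2-p_1\le w$. Let $\hat e$ be the parent edge of $u$. We claim that $e\to\hat e$ has value at least $2\pi/3$. Otherwise $\phi(\hat e)<b-p_2-\pi/3<b-2\pi/3$, and the witness of this arc continues from $\hat e$. A sibling arc leaving $\hat e$ has value above $2\pi/3$, and a parent arc on the witness would lead to a slope below $b-\pi$, so neither is possible. Now reflect all slopes of the branch, including $\phi(e)$. Only two angles change. The angle $A$ increases, and $e\to\hat e$ decreases by $p_2-p_1$, to at least $7\pi/12>A$. This is an improvement.

\emph{Case 2: $p_1\ge p_2$ and $q_1\le q_2$.} Reflect all slopes below $e$, keeping $\phi(e)$. Only the parent angles at $v$ change, to $\pi-p_1+q_2$ and $\pi-p_2+q_1$. They have the same sum as before and their minimum is no smaller, so the solution is at least as good.

\emph{Case 3: $q_2<q_1$.} Note that $q_1\le\pi/12$. Let $e^-$ and $e^+$ be the first and last child edges of $e_2$. Then $\phi(e^+)-\phi(e^-)\ge\pi/2$: either one sibling angle between them is that large, or Lemma~\ref{lem:sibling} puts them at the ends of the range of $e_2$. So $e_2\to e^-$ has a value $I\le\pi/2+q_2<7\pi/12$. Its witness cannot start at $e_2$, or use $e^+\to e_2$, whose value is at least $\pi-q_2$. It therefore uses $e_1\to e_2$. This gives $b-a\le q_1+I+q_2\le3\pi/4$, and so $p_2\le\pi/3$.

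Lower $\phi(e_1)$ and $\phi(e_2)$ by $q_1$, which keeps them in their ranges, and then reflect all slopes below $e$. The angle $I$ increases. The other parent angle at the lower end of $e_2$ is still at least $5\pi/6$. Any parent angles at the lower end of $e_1$ are at least $11\pi/12$. At $v$, one parent angle increases by $q_2\ge0$ and the other becomes $\pi-p_2\ge2\pi/3$. No other angle changes. Every angle that decreases stays above $I$, so this is again an improvement.
\end{proof}

\begin{theorem}
\label{thm:fpt}
For an unembedded tree of maximum degree $\Delta$, a lexicographically optimal drawing with convex faces can be found in time $O(2^\Delta\Delta!\,n\log n)$.
\end{theorem}

\begin{proof}
Thin trees were handled above. For other trees, take the embedding of Lemma~\ref{lem:alternate}, and consider its maximal rakes. If one belongs to a fork for which Lemma~\ref{lem:fork} gives $t>\pi/2$, then it zigzags. Otherwise, eliminating a two-corner face would decrease $G(t)$, and we could redraw the rakes of that fork with a larger minimum angle. Any other rake has span $t\le\pi/2$, and by Lemma~\ref{lem:sibling} the children of each of its vertices lie at the ends of its range. Drawn in this way it has the same angles in every embedding. So we may require all rakes to zigzag, and prescribe in advance the embeddings of those attached to loose vertices.

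Call an embedding \emph{tidy} if it minimizes the forks at each vertex, meets these requirements on rakes, has the first property of Lemma~\ref{lem:middle}, and makes every regular vertex alternate. We have shown that some tidy embedding is optimal.

Cut the parent edges of all settled vertices, dividing the vertices into \emph{pieces}. Apart from leaves, a piece consists of a top vertex, which is settled or is $\rho$, some loose vertices, and some rakes. Tidiness is a separate condition on each piece. Only $O(1)$ loose vertices of a piece are not regular. At most three have a parent that is not loose, and at most three have no child of span above $\pi/2$. Each of the others is a vertex, or the child of a vertex, at which a branch of span above $\pi/12$ leaves the subtree of edges of span above $\pi/2$. These branches are disjoint, so there are fewer than $24$ of them.

A tidy embedding of a piece is determined by the order at its top vertex, the embeddings of the rakes attached there, and the orders at its irregular loose vertices. So each piece has at most $K=O(2^\Delta\Delta!)$ tidy embeddings, which we can list directly.

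Assign each corner to the piece of its vertex, except that the parent corners of a settled vertex go to the piece above. In a tidy embedding, Lemma~\ref{lem:middle} lets us fix the first and last child edges of all settled vertices without changing the optimum of $S$. These are the only nodes shared by corners of different pieces. So $S$ splits into one system per piece, and up to translation each depends only on the embedding of its own piece. We may therefore optimize the pieces separately.

For $j=1,\dots,K$, give every piece its $j$th tidy embedding, or its last if it has fewer. Apply Theorem~\ref{thm:plane} to the whole tree, and sort the angles of each piece. Each round takes $O(n\log n)$ time. Finally, combine the best embedding found for each piece, and apply Theorem~\ref{thm:plane} once more.
\end{proof}

\section{Future Work}

The logarithmic factor in Theorem~\ref{thm:fpt} arises only in comparing the angles of different embeddings. We do not know whether it can be removed, or whether the dependence on $\Delta$ can be reduced to $2^{O(\Delta)}$.

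Carlson and Eppstein also asked about convex drawings of pseudotrees and Halin graphs, which we have not addressed. A bounded face constrains the edge lengths as well as the slopes, and introduces cycles of corners that do not surround a single vertex. It would be interesting to know whether lexicographically optimal angles can still be found in linear time for these graphs.

\raggedright
\end{document}
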